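\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\bC{\mathbf{C}}
\def\sJ{\mathsf{J}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\bk{\mathbf{k}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\newcommand{\CFKhat}{\widehat{\mathit{CFK}}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\tOS}{\tau_{\mathrm{OS}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title[Concordance and localization]{Concordance and the localization spectral sequence of a strongly invertible knot}
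\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parikh constructed a spectral sequence from the knot Floer homology of a strongly invertible knot to the Heegaard Floer homology of the three sphere, and used it to define an integer $s_\tau$. We show that this spectral sequence is functorial under equivariant concordance and satisfies K\"unneth and duality formulas, so that $s_\tau$ is a homomorphism on the equivariant concordance group. We also show that it has arbitrarily long differentials. This proves both of Parikh's conjectures. Finally, $s_\tau$ takes every integer value on knots of equivariant four-genus one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
A \emph{strongly invertible knot} is a knot $K\subset S^3$ together with an orientation preserving involution $\tau$ of $S^3$ which carries $K$ to itself and fixes exactly two of its points. We work smoothly and with coefficients in $\F=\F_2$. To such a knot Parikh \cite{Par} associated a spectral sequence
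\begin{equation}\label{ss}
\HFKhat(K)\otimes\F[\theta,\theta^{-1}]\rightrightarrows\HFhat(S^3)\otimes\F[\theta,\theta^{-1}]
\end{equation}
whose pages are invariants of $(K,\tau)$. Only Alexander grading zero survives the first differential. He defined $s_\tau(K)$ to be the Maslov grading of the class that survives to $E_\infty$, and made two conjectures: that $s_\tau$ is an invariant of equivariant concordance, and that \eqref{ss} does not always collapse at $E_2$.

In this paper we strengthen the invariance of \eqref{ss} to functoriality and prove both conjectures. The terms used below are defined in Section \ref{background}.

\begin{theorem}\label{main}
The spectral sequence \eqref{ss} is the Tate spectral sequence of a complex $\bC(K)$ of $\F[\Z/2]$-modules, well defined up to quasi-isomorphism, with the following properties.
\begin{enumerate}
\item For any equivariant homology concordance from $K_0$ to $K_1$, the concordance map on $\HFKhat$ lifts to a morphism $\bC(K_0)\to\bC(K_1)$ in the derived category. It therefore extends to a grading preserving map of spectral sequences. This map is an isomorphism on $E_\infty$.
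\item For any equivariant connected sum, $\bC(K_1\#K_2)\cong\bC(K_1)\otimes\bC(K_2)$.
\item For the mirror, $\bC(-K)\cong\bC(K)^*$.
\end{enumerate}
\end{theorem}

Here the concordance may lie in any $\F$-homology cobordism, with any smooth involution extending the given ones.

\begin{corollary}\label{hom}
The integer $s_\tau$ is an invariant of equivariant homology concordance. It defines a surjective homomorphism from the equivariant concordance group to $\Z$.
\end{corollary}

For any knot $J$, let $D(J)$ be $J\#J^r$ with the strong inversion that exchanges the summands. We write $\tOS$ for the Ozsv\'ath--Szab\'o concordance invariant \cite{OS4ball}.

\begin{theorem}\label{double}
For every knot $J\subset S^3$, we have $s_\tau(D(J))=-2\tOS(J)$.
\end{theorem}

It follows that $s_\tau$ is nonzero on some slice knots (Section \ref{Lspace}). Theorem \ref{double} also gives Parikh's second conjecture, in the strong form that there is no page at which \eqref{ss} always collapses.

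\begin{theorem}\label{long}
The spectral sequence of $D(T_{3,4})$ has $d_3\neq0$. For $n\ge4$, the spectral sequence of $D(T_{n,n+1})$ has $d_r\ne0$ for some $r\ge 2n-5$.
\end{theorem}

By analogy with Rasmussen's invariant, one would next hope that $|s_\tau|$ is a lower bound for the equivariant four-genus $\widetilde g_4$. Corollary \ref{hom} shows that $s_\tau$ vanishes when $\widetilde g_4=0$, but every bound fails as soon as $\widetilde g_4=1$.

\begin{theorem}\label{genus}
For every $n\in\Z$ there is a strongly invertible knot $K$ with $g_4(K)=\widetilde g_4(K)=1$ and $s_\tau(K)=n$.
\end{theorem}

We have not been able to decide whether $|s_\tau|$ bounds the more restrictive butterfly four-genus of \cite{BI}.

\subsection{Background}
The equivariant concordance group is due to Sakuma \cite{Sak}. It has recently been studied by means of linking numbers and signatures \cite{BI,AB}, Khovanov homology \cite{San,BDMS} and grid homology \cite{Fra}. Real Floer theory gives a different localization spectral sequence for strongly invertible knots \cite{Hen,Xia}.

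Two earlier papers are especially close to this one. Dai--Mallick--Stoffregen \cite{DMS} studied the homotopy class of the map that $\tau$ induces on the knot Floer complex. They proved that it is respected by concordance maps and connected sums, and they computed it for $D(J)$. This homotopy class gives $d_1$ in \eqref{ss}, and so offers another route to the $E_2$ pages in Theorem \ref{long}. Theorem \ref{main} is a homotopy coherent version of their results for the hat theory, which is what the later pages require. Hendricks--Lipshitz--Sarkar \cite{HLS} constructed the equivariant Floer complex that we use, together with triangle maps for a strictly invariant cycle. They proved that the analogue $q_\tau$ of $s_\tau$ for branched double covers is a concordance homomorphism; see also \cite{Kan}.

Our only input from localization theory \cite{SS,Lar} is Parikh's theorem, in the following form.

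\begin{theorem}[{\cite[Theorem 1.1 and its proof]{Par}}]\label{parikh}
Let $\cH$ be the equivariant doubly pointed Heegaard diagram constructed in \cite{Par} from an intravergent diagram of $K$. The spectral sequence \eqref{ss} is that of the equivariant Floer complex \cite{HLS} of $\cH$, and its $E_\infty$ page has rank one over $\F[\theta,\theta^{-1}]$.
\end{theorem}

The proof of Theorem \ref{main}(1) has three steps.
\begin{enumerate}
\item Decompose the concordance into handles that are freely exchanged in pairs.
\item Lift the handle maps using a homotopy coherent triangle product.
\item Show that the lift is nonzero on $E_\infty$ by computing a trace modulo two.
\end{enumerate}
Because of the last step, we never need to know that the localization isomorphism is natural.

\subsection*{Organization}
Section \ref{background} collects the topological and algebraic preliminaries, and Section \ref{diagrams} constructs the Heegaard diagrams we need. In Section \ref{proofs} we list the properties of the equivariant Floer complex and deduce Theorems \ref{main} and \ref{double}. Section \ref{examples} contains examples, including Theorems \ref{long} and \ref{genus}. The listed properties are verified in Section \ref{construction}.

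\section{Background}\label{background}
\subsection{Topological preliminaries}
Write $\cA$ for the fixed circle of $\tau$. The quotient $\Gamma=(K\cup\cA)/\tau$ is a theta curve in $S^3/\tau$. A \emph{direction} on $K$ is an oriented component of $\cA\setminus K$; it labels the edges and vertices of $\Gamma$. The \emph{equivariant connected sum} of directed knots is the lift of the vertex sum of their theta curves, formed by deleting a ball about a vertex of each and gluing.

An \emph{equivariant homology concordance} from $K_0$ to $K_1$ consists of an oriented cobordism $W$ from $S^3$ to $S^3$ with $H_*(W,S^3;\F)=0$, an involution of $W$ extending those at the ends, and an invariant properly embedded annulus $C$ joining $K_0$ to $K_1$. When $W=S^3\times[0,1]$ this is an \emph{equivariant concordance}. Directed knots, modulo equivariant concordances respecting directions, form the equivariant concordance group. The least genus of a surface in $B^4$ bounded by $K$ and invariant under an involution extending $\tau$ is $\widetilde g_4(K)$.

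\subsection{Knot Floer homology}
We follow \cite{OSknots}. The complex $\CFKhat$ of a doubly pointed diagram counts disks avoiding both $w$ and $z$. It has Maslov gradings $\gr_w=M$ and $\gr_z=M-2A$, where $A$ is the Alexander grading. We grade it by
\[\delta=\tfrac12(\gr_w+\gr_z)=M-A,\]
which equals $M$ when $A=0$. Counting disks that avoid only $w$ gives a complex computing $\HFhat(S^3)$. Its generators with $A\le t$ span a subcomplex $\cF_t$, and $\tOS$ is the least $t$ for which $\cF_t$ contains a cycle generating $\HFhat(S^3)$.

Let $C$ be a concordance in an $\F$-homology cobordism $W$, divided into a $w$ half and a $z$ half by two arcs. Let $F_C\colon\HFKhat(K_0)\to\HFKhat(K_1)$ be the sum over $\Spinc(W)$ of the link cobordism maps of \cite{Zem1}; see also \cite{JM}. It is the composite of the $1$-, $2$- and $3$-handle maps of a handle decomposition of $W$ in which $C$ is a product disjoint from the handles.

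\begin{proposition}\label{trace}
The map $F_C$ preserves $M$ and $A$. If $C'$ is such a concordance from $K_1$ back to $K_0$, then $F_{C'}F_C$ has trace $1\in\F$.
\end{proposition}
\begin{proof}
For each $\mathfrak s\in\Spinc(W)$, the link cobordism map is the reduction of a chain map over $\F[U,V]$. Since $W$ is a rational homology cobordism and $C$ is an annulus, this chain map preserves $\gr_w$ and $\gr_z$ \cite[Theorem 1.4]{Zem2}. Setting $U=0$ and $V=1$ gives the map of $(W,\mathfrak s)$ on $\HFhat(S^3)$, which is an isomorphism \cite[Section 9]{OSabs}. The number of $\Spinc$ structures is $|H^2(W;\Z)|$, which is odd.

Thus there is a grading preserving endomorphism $e$ of a finitely generated free complex over $\F[V]$ which induces $F_{C'}F_C$ at $V=0$ and the identity of $\HFhat(S^3)=\F$ at $V=1$. In a homogeneous basis the diagonal entries of $e$ are constants, so the two specializations have the same trace. In characteristic two, the trace of a chain map equals its trace on total homology.
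\end{proof}

\subsection{Complexes with an involution}
Let $G=\{1,\tau\}$, and let $\D$ be the derived category of chain complexes of $\F[G]$-modules with finite dimensional total homology. Morphisms preserve degrees, and $X[m]$ is $X$ with degrees raised by $m$. Tensor products and duals are taken over $\F$, with the diagonal action. We say that a morphism \emph{lifts} the map it induces on homology.

The \emph{Tate spectral sequence} of $X\in\D$ is obtained from a bounded representative by filtering
\[\bigl(X\otimes\F[\theta,\theta^{-1}],\ \partial+\theta(1+\tau)\bigr)\]
by powers of $\theta$. From $E_1=H_*(X)\otimes\F[\theta,\theta^{-1}]$ onwards it is a functor of $X$.

Let $P_r$ be the complex with a copy of $\F[G]$ in each degree $0,\dots,r-1$ and all differentials equal to $1+\tau$. Its homology has two generators, in degrees $0$ and $r-1$, and $d_r$ maps the first to $\theta^r$ times the second. The following is standard.

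\begin{lemma}\label{decomp}
Every object of $\D$ is a finite direct sum of objects $\F[m]$ and $P_r[m]$.
\end{lemma}
\begin{proof}
A minimal free resolution has the form $B\otimes\F[G]$ with differential $N\otimes(1+\tau)$. Here $B$ is a graded vector space, bounded below and finite dimensional in each degree, and $N$ is a linear map of degree $-1$. Decompose $(B,N)$ into Jordan chains. A chain of length $r$ gives a shift of $P_r$, and an infinite chain gives a resolution of some $\F[m]$. Each chain contributes to homology, so there are finitely many.
\end{proof}

Call an object \emph{perfect} if it is isomorphic to a bounded complex of finitely generated free modules. Perfect objects have $E_\infty=0$. Say that $X$ has \emph{rank one} if $E_\infty(X)\cong\F[\theta,\theta^{-1}]$. By Lemma \ref{decomp}, this means that $X\cong\F[s]\oplus P$ with $P$ perfect. The integer $s=s(X)$ is the degree of the surviving class.

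\begin{lemma}\label{algebra}
Let $X$ and $Y$ have rank one.
\begin{enumerate}
\item We have $s(X\otimes Y)=s(X)+s(Y)$ and $s(X^*)=-s(X)$.
\item Suppose that $f\colon X\to Y$ and $g\colon Y\to X$ are morphisms and that $gf$ has trace $1$ on $H_*(X)$. Then $s(X)=s(Y)$, and $f$ is an isomorphism on $E_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual of a perfect object is perfect, and so is its tensor product with any object. This gives (1).

Multiplication by $a+b\tau$ on $\F[G]$ has trace $2a=0$ over $\F$. An endomorphism of a perfect object is represented by a chain map of a bounded free complex, so it has trace zero on homology. By cyclicity of the trace, the same holds for any endomorphism that factors through a perfect object. Write $f$ and $g$ as matrices with respect to $X\cong\F[s(X)]\oplus P$ and $Y\cong\F[s(Y)]\oplus P'$. Only the entries $f_0\colon\F[s(X)]\to\F[s(Y)]$ and $g_0\colon\F[s(Y)]\to\F[s(X)]$ contribute to the trace of $gf$. Hence $f_0$ is nonzero on homology, so it is an isomorphism. On $E_\infty$, the maps $f$ and $f_0$ agree.
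\end{proof}

\begin{lemma}\label{top}
If the highest nonzero homology group of $X$ is $H_m(X)\cong\F$, then its generator is the image of a morphism $\F[m]\to X$.
\end{lemma}
\begin{proof}
The subcomplex consisting of the cycles of degree $m$ and all chains of higher degree is isomorphic to $\F[m]$ in $\D$.
\end{proof}

\section{Equivariant Heegaard diagrams}\label{diagrams}
\subsection{Diagrams from theta curves}
We need to allow $K$ to be a nullhomologous knot in $Y=S^3\#n(S^1\times S^2)$, where $\tau$ is an orientation preserving involution of $(Y,K)$ whose fixed set is a circle $\cA$ meeting $K$ twice. Let $E$ be the exterior of $\Gamma$ in $Y/\tau$. Meridians of the three edges cut $\partial E$ into two pairs of pants, one about each vertex. Naming these $R_-$ and $R_+$ makes $E$ a balanced sutured manifold.

Take a sutured Heegaard diagram for $E$ and collapse its boundary circles to points $\bar w,p_0,p_1$, where $\bar w$ corresponds to the edge $K/\tau$. The resulting closed surface $\bar\Sigma$ has a double cover $\Sigma\subset Y$ branched at $p_0$ and $p_1$. Each attaching curve bounds a disk in $E$, so it has two lifts. If $w$ and $z$ are the lifts of $\bar w$, then $(\Sigma,\ba,\bb,w,z)$ is a doubly pointed diagram for $K$. We call it an \emph{equivariant diagram}. The diagram in Theorem \ref{parikh} is of this kind.

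We call a diagram or triple \emph{admissible} if its quotient is weakly admissible with respect to $\bar w$ alone. This can be achieved by winding away from $p_0$ and $p_1$. It implies weak admissibility upstairs, because a nonnegative periodic domain pushes forward to another. Generators in nontorsion $\Spinc$ structures span an acyclic invariant summand, which we discard. On the remaining generators $\tau$ exchanges $\gr_w$ and $\gr_z$. It therefore preserves $\delta$ and negates $A$.

\subsection{An area argument}
When a curve is accompanied by a small translate, we arrange that they meet in two points. The difference of the two bigons between them is a \emph{thin} periodic domain. The letter $\Theta$ denotes the top degree generator for curves that are translates or meet once. We will twice use the following argument from \cite[Theorems 4.1 and 7.1]{OSknots}.

\begin{lemma}\label{area}
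Let $f$ be a chain map that counts holomorphic triangles, with target spanned by generators of a diagram $\cH$ for $S^3$. Suppose there is a bijection $u\mapsto u'$ from the generators of the source to those of the target with these properties.
\begin{enumerate}
\item[(i)] There is a class $\psi_u$ from $u$ to $u'$ which is a disjoint union of immersed triangles. The supports of all the $\psi_u$ and the thin domains together fill no region of $\cH$.
\item[(ii)] Every class starting at $u$ and avoiding the basepoints is of the form $\psi_u+\phi+\mathcal P$, where $\phi$ is a disk in $\cH$ starting at $u'$ and $\mathcal P$ is a combination of thin domains.
\end{enumerate}
Then $f$ is an isomorphism.
\end{lemma}
\begin{proof}
Give the supports in (i) very small area, distributed so that thin domains have signed area zero. Give the rest of each region of $\cH$ a generic area. There are finitely many $\phi$, so we may assume that each nonconstant one has area larger in absolute value than that of any $\psi_u$. If the class in (ii) has a holomorphic representative, then $\phi$ has positive area or is constant. In the latter case positivity forces $\mathcal P=0$. The class $\psi_u$ has a unique representative by the Riemann mapping theorem. Hence $f$ is unitriangular for the partial order on generators defined by area.
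\end{proof}

\subsection{A triple for the connected sum}\label{sumtriple}
Let $K_1$ and $K_2$ be directed knots in $S^3$. Choose $R_\pm$ so that the exterior for $K_1\#K_2$ is obtained by gluing $R_+(E_1)$ to $R_-(E_2)$. Take equivariant diagrams $\cH_i=(\Sigma_i,\ba_i,\bb_i)$. Then $\bar\Sigma_1$ is a sphere with three marked points, to which tubes with belt circles $\bar\bb_1$ have been added. Likewise $\bar\Sigma_2$ is the same sphere with tubes whose belt circles are $\bar\ba_2$.

We may assume that the feet of each family of tubes lie in the region of the other diagram containing $\bar w$. To see this, choose two disjoint disks in each sphere, missing the marked points: one containing the feet, and one in the region of $\bar w$. Then isotope the gluing to match the first disk of each sphere with the second disk of the other.

Add both families of tubes and pass to the double cover $\Sigma$. With primes denoting equivariant translates, set
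\[\ba=\ba_1\cup\ba_2',\qquad \bb=\bb_1\cup\ba_2,\qquad \bg=\bb_1'\cup\bb_2.\]
Then $(\Sigma,\ba,\bg)$ is an equivariant diagram for $K_1\#K_2$. The pairs $(\ba,\bb)$ and $(\bb,\bg)$ are obtained from $\cH_1$ and $\cH_2$ by attaching tubes in the basepoint regions, each carrying a curve and its translate. Every curve of $\bb$ has a translate in $\ba$ or $\bg$, and $(\ba,\bg)$ represents $S^3$. So all periodic domains avoiding the basepoints are combinations of thin ones, and the triple is admissible.

\begin{lemma}\label{sumiso}
The triangle map applied to $(x_1\times\Theta)\otimes(\Theta\times x_2)$ defines a $\delta$-preserving isomorphism $\CFKhat(K_1)\otimes\CFKhat(K_2)\to\CFKhat(K_1\#K_2)$.
\end{lemma}
\begin{proof}
Among the curves of $\bg$, those of $\ba_2'$ meet only $\bb_2$. Hence every generator for $(\ba,\bg)$ matches $\ba_2'$ with $\bb_2$ and $\ba_1$ with $\bb_1'$, and so corresponds to a pair $u=(x_1,x_2)$. Let $\psi_u$ be the union of the small triangles. If $\psi$ is another class starting at $u$, then the $\bb$-boundary of $\psi-\psi_u$ consists of whole curves and can be removed by subtracting thin domains. So Lemma \ref{area} applies.

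For any triangle class $\psi$ from $(a,b)$ to $y$, consider
\[\delta(y)-\delta(a)-\delta(b)+\mu(\psi)-n_w(\psi)-n_z(\psi).\]
This number is unchanged by splicing disks or adding thin domains, so it is constant. The map is therefore homogeneous. Its source and target have isomorphic finite dimensional graded homology \cite[Theorem 7.1]{OSknots}, so its degree is zero.
\end{proof}

\subsection{A triple for the double}\label{doubletriple}
Let $(\bar\Sigma,\bar\ba,\bar\bb,\bar w,\bar z)$ be a diagram for a knot $J$ in which $\bar\beta_1$ is a meridian, with $\bar w$ and $\bar z$ adjacent on its two sides. Join two copies of $\bar\Sigma$ by a neck at $\bar z$. Let $\tau$ exchange the copies, with two fixed points on the neck. The result is the usual connected sum diagram for $J\#J^r$, and it is an equivariant diagram for $D(J)$.

Its generators are pairs $(x,y)$, with $\delta(x,y)=\delta(x)+\delta(y)$. A domain is a pair of domains $\phi_1,\phi_2$ with the same multiplicity $m$ at $\bar z$, and its index is $\mu(\phi_1)+\mu(\phi_2)-2m$. Hence $A(x)+A(y)$ is a filtration on $\CFKhat(D(J))$, with associated graded complex $\CFKhat(J)\otimes\CFKhat(J)$. We call it the \emph{neck filtration}.

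Let $\bar\gamma_1$ be a longitude that meets $\bar\beta_1$ once, next to the basepoints, and misses the other curves of $\bar\bb$. Make it spiral many times through a thin annulus on the $\bar z$ side of $\bar\beta_1$. Complete it to $\bar\bg$ by translates of the other curves of $\bar\bb$. Triangles for $(\bar\ba,\bar\bg,\bar\bb)$ can have a convex corner in two of the four quadrants at $\bar\beta_1\cap\bar\gamma_1$. Choose the direction of the spiral so that the wedge between $\bar\beta_1$ and the first turn is one of these two.

Put $\bar z$ in the other quadrant on the same side of $\bar\beta_1$, and put $\bar w$ across $\bar\beta_1$ from $\bar z$. Add a basepoint $\bar w'$ across $\bar\beta_1$ from the wedge. Thus $\bar w$ and $\bar z$ share a region of $(\bar\ba,\bar\bg)$, while $\bar w$ and $\bar w'$ share a region of $(\bar\ba,\bar\bb)$. A periodic domain avoiding $\bar w$ and $\bar w'$ has no $\bar\gamma_1$ in its boundary, so it is a combination of thin domains.

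Let $B$ be the Floer complex of $(\bar\ba,\bar\bg)$ with $\bar w$ and $\bar w'$ blocked. Let $f$ count triangles with a corner at $\Theta$ that avoid $\bar w$ and $\bar w'$. The next lemma is a form of Hedden's refinement \cite{Hed} of the large surgery formula.

\begin{lemma}\label{winding}
Fix $t\in\Z$. If the spiral has enough turns, then $B$ has a graded summand $B_t$, spanned by generators, on which $f$ is a grading preserving isomorphism onto $\cF_t$ with its Maslov grading. Any class $\psi$ from a generator $u\in B_t$ to $x$ that avoids $\bar w$ and $\bar w'$ satisfies
\[n_{\bar z}(\psi)=t-A(x),\qquad \mu(\psi)=\gr(u)-M(x).\]
\end{lemma}
\begin{proof}
The curves $\bar\ba$ and $\bar\bb$ form a basis of $H_1(\bar\Sigma)$. So any generators $u$ and $x$ are joined by a triangle class, and there is a periodic domain whose boundary contains $\bar\gamma_1$ once. Adding multiples of this domain and of $\bar\Sigma$, we obtain a class $\psi$ avoiding $\bar w$ and $\bar w'$. It is unique up to thin domains. The number $a(u)=A(x)+n_{\bar z}(\psi)$ does not depend on $x$. It is preserved by the differential of $B$, since $\bar z$ shares a region with $\bar w$. Let $B_t$ be spanned by the generators with $a=t$.

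The generators whose $\bar\gamma_1$ coordinate lies in the spiral have the form $x^{(k)}$, where $x$ is a generator for $(\bar\ba,\bar\bb)$ and $k\ge0$ numbers the turns. An immersed triangle running along the wedge, together with small triangles on the other curves, joins $x^{(k)}$ to $x$ and covers $\bar z$ exactly $k$ times. So $a(x^{(k)})=A(x)+k$.

For any other generator $u$, the boundary of $\psi$ runs through the whole spiral, because it does not pass between $\bar w$ and $\bar w'$. Adding a turn then adds an annulus containing $\bar z$ to $\psi$, and raises $a(u)$ by one. With enough turns, the generators of $B_t$ are therefore exactly the $x^{(t-A(x))}$ with $A(x)\le t$.

Since holomorphic triangles have $n_{\bar z}\ge0$, the map $f$ sends $B_t$ into $\cF_t$. Uniqueness of $\psi$ up to thin domains gives condition (ii) of Lemma \ref{area}, so $f$ is an isomorphism. Set $\gr(x^{(t-A(x))})=M(x)$. Additivity of the index shows that this is a grading and gives the formula for $\mu(\psi)$.
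\end{proof}

\section{Maps of spectral sequences}\label{proofs}
\subsection{The equivariant Floer complex}
Consider a closed oriented surface $\Sigma$ with an orientation preserving involution and a nonempty invariant finite set of basepoints. An \emph{equivariant pair} or \emph{triple} consists of two or three invariant sets of attaching curves on $\Sigma$, and is assumed weakly admissible. Only holomorphic curves avoiding the basepoints are counted.

For each pair we fix an invariant set of generators, closed under Whitney disks avoiding the basepoints. We also fix an invariant grading on this set, which each such disk lowers by its index. For knots this is the grading $\delta$ on the torsion summand. The following is proved in Section \ref{construction}.

\begin{proposition}\label{package}
Each equivariant pair determines an object $\bC(\ba,\bb)\in\D$ whose homology is its Floer homology. These objects have the following properties.
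\begin{enumerate}
\item[(C1)] For the diagram in Theorem \ref{parikh}, the Tate spectral sequence of $\bC(\ba,\bb)$ is \eqref{ss}.
\item[(C2)] For an equivariant triple, each homogeneous component of the triangle map lifts, after a shift of degrees, to a morphism
\[\bC(\ba,\bb)\otimes\bC(\bb,\bg)\to\bC(\ba,\bg).\]
\item[(C3)] The usual identifications lift to isomorphisms
\[\bC(-\Sigma,\ba,\bb)\cong\bC(\Sigma,\ba,\bb)^*,\qquad \bC(-\Sigma,\bb,\ba)\cong\bC(\Sigma,\ba,\bb).\]
\item[(C4)] Suppose that an invariant family of circles in the basepoint regions cuts $\Sigma$ into parts $\Sigma_0$, $\Sigma'$ and $\tau\Sigma'$, each containing equally many curves of $\ba$ and $\bb$. Then the K\"unneth isomorphism lifts to
\[\bC(\ba,\bb)\cong\bC_0\otimes B\otimes B.\]
Here $\bC_0$ is the complex of $\Sigma_0$, capped off with blocked disks, and is $\F$ if $\Sigma_0$ contains no curves. The complex $B$ is the ordinary Floer complex of $\Sigma'$, and $\tau$ exchanges its two copies.
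\end{enumerate}
\end{proposition}

\begin{proposition}\label{invariance}
Any two admissible equivariant diagrams for $(Y,K,\tau)$ have isomorphic complexes in $\D$. If they use the same choices of $R_-$ and $w$, then the isomorphism can be taken to lift the naturality map of \cite{JTZ}.
\end{proposition}
\begin{proof}
Exchanging $w$ and $z$ changes neither the complex nor $\delta$. Exchanging $R_\pm$ replaces $(\Sigma,\ba,\bb)$ by $(-\Sigma,\bb,\ba)$, to which (C3) applies.

For fixed choices, the quotient diagrams are related by ambient isotopies, stabilizations and destabilizations, and isotopies and handleslides of curves in the complement of $\bar w,p_0,p_1$ \cite[Section 2]{JTZ}. Ambient isotopies lift. At the cost of handleslides, a stabilization can be performed in the region of $\bar w$. It then lifts to stabilizations next to $w$ and $z$, and (C4) applies with $B=\F$.

Suppose $\bar\bb'$ is obtained from $\bar\bb$ by isotopies and handleslides. After inserting intermediate sets of curves obtained by winding, as in \cite[Section 9]{JTZ}, we may assume that $(\ba,\bb,\bb')$ is admissible. The moves lift to pairs of moves avoiding $w$ and $z$, so the highest homology group of $\bC(\bb,\bb')$ is one dimensional. Lemma \ref{top} and (C2) give a morphism $\bC(\ba,\bb)\to\bC(\ba,\bb')$ lifting the naturality map. It is an isomorphism on homology, and hence in $\D$. Moves of $\ba$ are treated in the same way.
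\end{proof}

We write $\bC(K)$ for this object. By (C1) and Theorem \ref{parikh}, it has rank one when $Y=S^3$. The generators with $A\ne0$ give a summand in which $\tau$ exchanges $A>0$ with $A<0$. This summand is a sum of shifts of $P_1$. The surviving class therefore has $A=0$, and
\[s(\bC(K))=s_\tau(K).\]

\subsection{Proofs of main theorems}
\subsubsection{Proof of Theorem \ref{main}}
Part (3) is (C3).

For part (2), use the triple of Section \ref{sumtriple}. By (C4), the maps $x_1\mapsto x_1\times\Theta$ and $x_2\mapsto\Theta\times x_2$ lift to morphisms from $\bC(K_1)$ to $\bC(\ba,\bb)$ and from $\bC(K_2)$ to $\bC(\bb,\bg)$, up to shifts. Composing with (C2) gives a morphism $\bC(K_1)\otimes\bC(K_2)\to\bC(K_1\#K_2)$. It is an isomorphism by Lemma \ref{sumiso}.

For part (1), let $(W,C)$ be the concordance and let $S\subset W$ be the fixed set. Smith theory gives $H_*(S,\cA_0;\F)=0$. So $S$ is a connected surface with boundary $\cA_0\sqcup\cA_1$ and $b_1(S;\F)=1$, that is, an annulus. Applying Smith theory to $C$ shows that $S\cap C$ consists of two arcs joining $K_0$ to $K_1$. These are the arcs we use to define $F_C$.

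The two arcs cut each of $S$ and $C$ into two rectangles. So $S\cup C$ is equivariantly a product $(\cA_0\cup K_0)\times[0,1]$. The surfaces $S$ and $C$ meet cleanly, so the height function and the vertical vector field extend to a neighborhood. After averaging over $G$, the flow identifies an invariant neighborhood of $S\cup C$ with a product.

The action is free on the complement of this neighborhood. The quotient of the complement is a cobordism from $E_0$ to $E_1$ which is a product along its sides. Use this product to transport the choices of $R_-$ and $w$. Decompose the cobordism into $k$ $1$-handles, then some $2$-handles, and then $l$ $3$-handles. This lifts to a handle decomposition of $W$ in which $C$ is a product and the handles are exchanged in pairs. We lift the three stages of $F_C$ in turn, allowing the usual shifts of degree.

\emph{The $1$-handles.} A diagram for $E_0\#k(S^1\times S^2)$ is obtained by attaching $k$ tubes in the region of $\bar w$, each carrying a curve and its translate. By (C4), the complex of its lift is $\bC(K_0)\otimes B\otimes B$, where $B=H_*(S^1)^{\otimes k}$. The $1$-handle map is tensor product with the top class of $B\otimes B$. This class is invariant, so the map lifts to $\D$.

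\emph{The $3$-handles.} Similarly, the $3$-handle map $\bC(K_1)\otimes B\otimes B\to\bC(K_1)$, now with $B=H_*(S^1)^{\otimes l}$, takes the coefficient of the bottom class. It is also equivariant.

\emph{The $2$-handles.} Choose an admissible sutured triple subordinate to a bouquet for the attaching link in $E_0\#k(S^1\times S^2)$, as in \cite[Section 6]{Juh}. Its lift $(\ba,\bb,\bg)$ is an equivariant triple subordinate to a bouquet for the lifted link. The highest homology group of $\bC(\bb,\bg)$ is spanned by $\Theta$. So Lemma \ref{top} and (C2) lift the $2$-handle map. Restricted to the torsion summands at the two ends, it is the sum over $\Spinc(W)$.

Composing these morphisms with the isomorphisms of Proposition \ref{invariance} gives a morphism $f\colon\bC(K_0)\to\bC(K_1)$ lifting $F_C$. It has degree zero by Proposition \ref{trace}. The reversed concordance gives $g\colon\bC(K_1)\to\bC(K_0)$ in the same way. By Proposition \ref{trace}, $gf$ has trace $1$ on homology. By Lemma \ref{algebra}(2), $f$ is an isomorphism on $E_\infty$ and $s_\tau(K_0)=s_\tau(K_1)$. \qed

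\medskip
A map of spectral sequences is determined by its effect on $E_1$. So the map in Theorem \ref{main}(1) depends only on $F_C$, and it respects composition of concordances.

\subsubsection{Proof of Corollary \ref{hom}}
Invariance was just proved. Additivity follows from Theorem \ref{main}(2) and Lemma \ref{algebra}(1). For the right handed trefoil, $\HFKhat(T_{2,3},0)$ is one dimensional in Maslov grading $-1$. So $s_\tau(T_{2,3})=-1$, which gives surjectivity. \qed

\subsubsection{Proof of Theorem \ref{double}}
Let $t=\tOS(J)$. Choose a cycle $\xi\in\cF_t$ of Maslov grading zero that generates $\HFhat(S^3)$, and let $\xi_t$ be its part in Alexander grading $t$. Let $v=f^{-1}(\xi)\in B_t$ be the cycle given by Lemma \ref{winding}. We will use its square $v\otimes v$, as in Steenrod's construction.

Join two copies of the triple of Section \ref{doubletriple} by a neck at $\bar z$. Take as basepoints the four copies of $\bar w$ and $\bar w'$. This is an equivariant triple $(\ba,\bg,\bb)$ whose periodic domains are combinations of thin ones, and $\bC(\ba,\bb)=\bC(D(J))$.

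In the pair $(\ba,\bg)$ the neck lies in a basepoint region. By (C4), we may take $\bC(\ba,\bg)\cong B_t\otimes B_t$, with $\tau$ exchanging the factors. The invariant cycle $v\otimes v$ defines a morphism from $\F$ to this complex. Lemma \ref{top} applies to $\Theta\in H_*(\bC(\bg,\bb))$. So (C2) gives a morphism from a shift of $\F$ to $\bC(D(J))$. Its image in homology is represented by the cycle $c$ obtained by applying the triangle map to $(v\otimes v)\otimes\Theta$.

Suppose a pair of classes $(\psi_1,\psi_2)$ contributes a generator $(x,y)$ to $c$, with multiplicity $m\ge0$ on the neck. By Lemma \ref{winding},
\[A(x)=A(y)=t-m,\qquad 0=\mu(\psi_1)+\mu(\psi_2)-2m=-M(x)-M(y)-2m.\]
Hence $\delta(x,y)=-2m-2(t-m)=-2t$, and our morphism has the form
\[\F[-2t]\to\bC(D(J)).\]
The first equation also shows that $c$ lies in level $2t$ of the neck filtration. Its part in that level counts triangles with $m=0$, which are independent pairs of triangles in the two copies of $\bar\Sigma$. So the class of $c$ in the homology of the associated graded complex is $[\xi_t]\otimes[\xi_t]$.

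Now apply the same construction to $(-\bar\Sigma,\bar\ba,\bar\bb,\bar w,\bar z)$. This represents the mirror of $J$, for which $\tOS=-t$, and its complexes are dual to those above. We begin with a cocycle $\eta$ supported in $A\ge t$ with $\langle\eta,\xi\rangle=1$. By (C3), we end with a morphism
\[\bC(D(J))\to\F[-2t].\]
On homology it is evaluation by a cocycle $c^*$ that vanishes below level $2t$ and has leading term $[\eta_t]\otimes[\eta_t]$, where $\eta_t$ is the part of $\eta$ in Alexander grading $t$.

The supports of $\eta$ and $\xi$ overlap only in $A=t$, so $\langle\eta_t,\xi_t\rangle=1$. The supports of $c^*$ and $c$ overlap only in level $2t$, so
\[\langle c^*,c\rangle=\langle\eta_t,\xi_t\rangle^2=1.\]
Lemma \ref{algebra}(2), with $X=\F[-2t]$, gives $s_\tau(D(J))=-2t$. \qed

\section{Examples}\label{examples}
\subsection{Torus knots and a slice knot}\label{Lspace}
For a positive torus knot, $\HFKhat$ has a basis $x_0,\dots,x_N$ whose Alexander gradings $A_0>\dots>A_N$ are the exponents of the Alexander polynomial. By \cite{OSlens}, we have $M(x_0)=0$ and
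\begin{equation}\label{stair}
\begin{split}
M(x_{2i+1})&=M(x_{2i})-2(A_{2i}-A_{2i+1})+1,\\
M(x_{2i+2})&=M(x_{2i+1})-1.
\end{split}
\end{equation}
The group $\HFKhat(K,0)$ is one dimensional, so $s_\tau$ is its Maslov grading. For $T_{3,q}$, the gaps $A_i-A_{i+1}$ are $1,2,1,2,\dots$ from $A_0=q-1$ down to zero. In this range $M(x_i)=-i$, and therefore
\begin{equation}\label{T3}
s_\tau(T_{3,q})=-\lfloor 2q/3\rfloor.
\end{equation}

Following \cite{DMS}, we can compare the two natural involutions on $T_{3,4}\#T_{3,4}$. The knot $D(T_{3,4})\#-(T_{3,4}\#T_{3,4})$ is slice, and it has $s_\tau=-6+4=-2$. So $s_\tau$ does not factor through the ordinary concordance group.

\subsection{Long differentials}
\begin{proof}[Proof of Theorem \ref{long}]
The knot $J=T_{n,n+1}$ has $\tOS(J)=g=n(n-1)/2$. Its gaps are $1,n-1,2,n-2,\dots,n-1,1$. From \eqref{stair},
\begin{align*}
\delta(x_{2i})&=-g+i(n-1-i), &&0\le i\le n-1,\\
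\delta(x_{2i+1})&=-g+i(n-2-i), &&0\le i\le n-2.
\end{align*}
By the K\"unneth formula and the symmetry of $\HFKhat(J)$, the group $\HFKhat(D(J),0)$ has one generator in grading $2\delta(x_i)$ for each $i$. For $n\ge3$, exactly four of these lie in the lowest grading $-2g$. For $n\ge4$, all the others have grading at least $-2g+2(n-3)$. For $n=3$, the only other one has grading $-2g+2$.

Decompose the $A=0$ summand of $\bC(D(J))$ by Lemma \ref{decomp}. By Theorem \ref{double}, the trivial summand is $\F[-2g]$. This leaves three generators in grading $-2g$. Each summand $P_1[-2g]$ accounts for two of them, so at least one belongs to a summand $P_r[-2g]$ with $r\ge2$. The other homology class of that summand has grading $-2g+r-1$. Hence $r=3$ when $n=3$, and $r\ge2n-5$ when $n\ge4$.
\end{proof}

\subsection{Knots of equivariant genus one}
The cobordism below is a symmetric version of a familiar way of cutting torus links with bands; compare \cite{Baa}.

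\begin{proof}[Proof of Theorem \ref{genus}]
Let $m\ge1$ be prime to $3$. Regard $S^3$ as the unit sphere in $\mathbb C^2$, let $\tau$ be complex conjugation, and take
\[T_{3,2m}=\{(ae^{3i\varphi},be^{2mi\varphi})\},\qquad a^2+b^2=1,\quad a,b>0.\]
The sphere $\Pi=\{\operatorname{Im}z_1=0\}$ contains the axis, and $\tau$ exchanges its two sides. The knot crosses $\Pi$ at the six points $(\pm a,b\zeta)$ with $\zeta^3=1$, in one direction when $z_1=a$ and in the other when $z_1=-a$. These points are joined in pairs by the disjoint arcs
\[c_\zeta=\{(x,\sqrt{1-x^2}\,\zeta):|x|\le a\}\subset\Pi.\]
The arc $c_1$ lies on the axis, and $\tau$ exchanges the other two. Perform a symmetric pair of oriented band moves along these two arcs, with bands transverse to $\Pi$.

The result meets $\Pi$ only at the endpoints of $c_1$. On one side of $\Pi$, the torus knot is a three strand braid that turns through the angle $2\pi m/3$. Closing this braid with the three arcs $c_\zeta$ gives $T_{3,m}$. So the result of the band moves is $D(T_{3,m})$, and we have an equivariant cobordism of genus one from $T_{3,2m}$ to $D(T_{3,m})$.

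This cobordism contains the fixed arc $\{(a,b)\}\times[0,1]$. Deleting an invariant neighborhood of the arc leaves an invariant surface of genus one in $B^4$. For suitable directions, its boundary is
\[K_m=T_{3,2m}\#-D(T_{3,m}).\]
Since $\tOS(K_m)=(2m-1)-2(m-1)=1$, we have $g_4(K_m)=\widetilde g_4(K_m)=1$. By Theorems \ref{main} and \ref{double} and Equation \eqref{T3},
\[s_\tau(K_m)=2(m-1)-\lfloor4m/3\rfloor=\begin{cases}2k-1&\text{if }m=3k+1,\\ 2k&\text{if }m=3k+2.\end{cases}\]
These values include every integer $n\ge-1$, and the mirrors give the rest.
\end{proof}

\section{Homotopy coherent Floer data}\label{construction}
We now prove Proposition \ref{package}. The construction for strips is that of \cite[Section 3]{HLS}, written in a form that extends to triangles. We use the usual transversality, compactness and gluing theorems for families of strips and triangles. No equivariant transversality is needed.

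\subsection{Almost complex structures}
Let $d$ be the genus of $\Sigma$. Fix an invariant complex structure $j$ on $\Sigma$. Fix also a K\"ahler form on $\Sym^d(\Sigma)$ for which the tori are Lagrangian \cite{Per}; by averaging we may take it invariant. Let $Q\subset\Sigma$ be a compact invariant set that misses the attaching curves, contains the basepoints, and meets every region.

Let $\mathcal J$ be the space of tame almost complex structures for which each divisor $\{q\}\times\Sym^{d-1}(\Sigma)$, $q\in Q$, is almost complex. The Cayley transform centered at $\Sym^d(j)$ identifies $\mathcal J$ with a convex set. So $\mathcal J$ is contractible, and $G$ acts on it.

For domain dependent data in $\mathcal J$, holomorphic curves have nonnegative domains. A nonconstant sphere or disk bubble would cover a basepoint, so none occurs. Admissibility leaves only finitely many classes to count.

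\subsection{The complex}
Let $I$ be a nonempty finite free $G$-set. Choose regular paths $\sJ_i$ in $\mathcal J$ for $i\in I$, with $\sJ_{\tau i}=\tau_*\sJ_i$, and let $C_i$ be their Floer complexes.

To each tuple $\bi=(i_0,\dots,i_p)$ in $I$ with $p\ge1$ we assign a family of continuation data from $\sJ_{i_0}$ to $\sJ_{i_p}$. It is parametrized by a cube with one coordinate for each entry $i_a$ with $0<a<p$. Where that coordinate is $0$, it is the family for the tuple $\bi\setminus i_a$. Where it is $1$, the strip is broken, and it is the product of the families for $(i_0,\dots,i_a)$ and $(i_a,\dots,i_p)$.

These families are built by induction on $p$. The data are already prescribed on the boundary of the cube. Extend them over a collar by gluing and over the interior by contractibility, and then perturb in the interior. Since $G$ acts freely on tuples, we can do this for one tuple in each orbit and transport the result by $\tau$.

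Counting rigid solutions gives maps $\Phi_\bi\colon C_{i_0}\to C_{i_p}$ of degree $p-1$. The ends of the one dimensional moduli spaces give
\begin{equation}\label{coherent}
\partial\Phi_\bi+\Phi_\bi\partial=\sum_{0<a<p}\bigl(\Phi_{i_a\dots i_p}\Phi_{i_0\dots i_a}+\Phi_{\bi\setminus i_a}\bigr).
\end{equation}
Define two complexes, indexed by all tuples $\bi=(i_0,\dots,i_p)$ and $\bk=(k_0,\dots,k_r)$ with $p,r\ge0$:
\[\bC=\bigoplus_{\bi}C_{i_0}[p],\qquad \bC'=\prod_{\bk}C_{k_r}[-r].\]
Their differentials are
\begin{align*}
\mathbf d(x\otimes\bi)&=\partial x\otimes\bi+\sum_{a=1}^p\bigl(\Phi_{i_0\dots i_a}x\otimes(i_a,\dots,i_p)+x\otimes(\bi\setminus i_a)\bigr),\\
(\mathbf d'y)_\bk&=\partial y_\bk+\sum_{c=0}^{r-1}\bigl(\Phi_{k_c\dots k_r}y_{(k_0,\dots,k_c)}+y_{\bk\setminus k_c}\bigr).
\end{align*}
Both square to zero by \eqref{coherent}. The group $G$ acts on both complexes through its action on generators and tuples.

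Filter $\bC$ by $p$. The first page is the chain complex of the contractible simplicial set of tuples in $I$, with coefficients in Floer homology. So each inclusion $C_i\to\bC$ is a quasi-isomorphism. Dually, so is each projection $\bC'\to C_k$.

Writing $\bi\bk$ for the concatenation, define $\nu\colon\bC\to\bC'$ by $\nu(x\otimes\bi)_\bk=\Phi_{\bi\bk}x$. This map is equivariant, and \eqref{coherent} for $\bi\bk$ says that it is a chain map. The composite $C_i\to\bC\to\bC'\to C_k$ is a continuation map, so $\nu$ is a quasi-isomorphism.

We set $\bC(\ba,\bb)=\bC$. Two systems of data, indexed by $I$ and $I'$, extend to a system indexed by $I\sqcup I'$. The two inclusions are equivariant quasi-isomorphisms, so $\bC$ is independent of the data. All data may be taken close to $\Sym^d(j)$, and tameness is an open condition. The same comparison therefore handles enlargements of $Q$ and small changes of $j$ or the K\"ahler form. Any two invariant choices of the latter are joined by a path, so $\bC$ is independent of them as well.

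\subsection{Verification of the properties}
\emph{Property} (C1). For $I=G$, the complex $\bC$ is the homotopy colimit that is called the freed Floer complex in \cite{HLS}. So Theorem \ref{parikh} applies. That paper works with cohomology, which replaces $\bC$ by its dual. By Lemma \ref{decomp}, this affects neither the lengths of the differentials nor the Maslov grading of the surviving generator.

\medskip
\emph{Property} (C2). Fix data for the three pairs. Let $\bi=(i_0,\dots,i_p)$, $\bj=(j_0,\dots,j_q)$ and $\bk=(k_0,\dots,k_r)$ be tuples for $(\ba,\bb)$, $(\bb,\bg)$ and $(\ba,\bg)$. We assign to them a family of data on the triangle, asymptotic to $\sJ_{i_0}$ and $\sJ_{j_0}$ at the inputs and to $\sJ_{k_r}$ at the output. It is parametrized by a cube of dimension $p+q+r$, with one coordinate for each entry other than $i_0$, $j_0$ and $k_r$.

Where a coordinate is $0$, its entry is deleted. Where it is $1$, a strip breaks off at that entry. The strip carries the family for $(i_0,\dots,i_a)$, $(j_0,\dots,j_b)$ or $(k_c,\dots,k_r)$, as appropriate. These prescriptions agree on intersections of facets, and $G$ acts freely on triples of tuples. So the families can be built equivariantly by the same induction as before.

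Let $m_{\bi,\bj;\bk}$ count the rigid solutions. The ends of the one dimensional moduli spaces give
\begin{align*}
\partial m_{\bi,\bj;\bk}+m_{\bi,\bj;\bk}\partial
&=\sum_{a=1}^p\bigl(m_{(i_a\dots i_p),\bj;\bk}(\Phi_{i_0\dots i_a}\otimes1)+m_{\bi\setminus i_a,\bj;\bk}\bigr)\\
&\quad+\sum_{b=1}^q\bigl(m_{\bi,(j_b\dots j_q);\bk}(1\otimes\Phi_{j_0\dots j_b})+m_{\bi,\bj\setminus j_b;\bk}\bigr)\\
&\quad+\sum_{c=0}^{r-1}\bigl(\Phi_{k_c\dots k_r}m_{\bi,\bj;(k_0\dots k_c)}+m_{\bi,\bj;\bk\setminus k_c}\bigr).
\end{align*}
This says exactly that $(x\otimes\bi)\otimes(y\otimes\bj)\mapsto\bigl(m_{\bi,\bj;\bk}(x,y)\bigr)_\bk$ is a chain map
\[\bC(\ba,\bb)\otimes\bC(\bb,\bg)\to\bC'(\ba,\bg).\]
It is equivariant, and its component with $p=q=r=0$ is the usual triangle map.

For a class $\psi$ from $(x,y)$ to $v$, the number $\gr(v)-\gr(x)-\gr(y)+\mu(\psi)$ is unchanged by $\tau$ and by splicing strips. Counting only the classes with a given value therefore gives a homogeneous equivariant chain map. Composing it with $\nu^{-1}$ in $\D$ proves (C2).

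\medskip
\emph{Property} (C3). Reverse the orientation of $\Sigma$, negate the almost complex structures, reflect the strip so as to exchange its ends, and reverse all tuples. This gives data for $(-\Sigma,\ba,\bb)$ whose maps are the transposes of the original ones. The resulting complex $\bC$ is the dual of the original $\bC'$, which gives the first isomorphism. If we instead reflect the strip so as to exchange its two sides, and keep the order of the tuples, we obtain data for $(-\Sigma,\bb,\ba)$ with the original maps.

\medskip
\emph{Property} (C4). Include in $Q$ a closed invariant neighborhood $Z$ of the cutting circles. The curves we count miss the divisors over $Z$. They therefore lie in the product of the symmetric products of $\Sigma_0$, $\Sigma'$ and $\tau\Sigma'$.

Choose coherent data for $\Sigma_0$ and a single regular path $\sJ'$ for $\Sigma'$, all close to the structures induced by $j$. Use the product of the data for $\Sigma_0$ with $\sJ'$ and $\tau_*\sJ'$, cut off to $\Sym^d(j)$ over the interior of $Z$. These families are equivariant, and they are regular because each factor is. A nonconstant strip in either of the last two factors can be translated, so a rigid solution of a continuation equation is constant in both. Hence $\Phi_\bi=\Phi_\bi^0\otimes1\otimes1$, where $\Phi^0_\bi$ is the map for $\Sigma_0$. It follows that $\bC=\bC_0\otimes B\otimes B$ with the stated action. \qed

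\begin{thebibliography}{BDMS}

\bibitem[AB]{AB} A. Alfieri and K. Boyle, \emph{Strongly invertible knots, invariant surfaces, and the Atiyah--Singer signature theorem}, Michigan Math. J. 74 (2024).

\bibitem[Baa]{Baa} S. Baader, \emph{Scissor equivalence for torus links}, Bull. Lond. Math. Soc. 44 (2012).

\bibitem[BDMS]{BDMS} M. Borodzik, I. Dai, A. Mallick and M. Stoffregen, \emph{Khovanov homology and equivariant surfaces}, arXiv:2507.13642.

\bibitem[BI]{BI} K. Boyle and A. Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. 15 (2022).

\bibitem[DMS]{DMS} I. Dai, A. Mallick and M. Stoffregen, \emph{Equivariant knots and knot Floer homology}, J. Topol. 16 (2023).

\bibitem[Fra]{Fra} G. Framba, \emph{Equivariant grid homology for strongly invertible knots}, arXiv:2607.04477.

\bibitem[Hed]{Hed} M. Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. 11 (2007).

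\bibitem[Hen]{Hen} K. Hendricks, \emph{A note on real Heegaard Floer homology and localization}, arXiv:2508.03897.

\bibitem[HLS]{HLS} K. Hendricks, R. Lipshitz and S. Sarkar, \emph{A flexible construction of equivariant Floer homology and applications}, J. Topol. 9 (2016).

\bibitem[Juh]{Juh} A. Juh\'asz, \emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology}, Adv. Math. 299 (2016).

\bibitem[JM]{JM} A. Juh\'asz and M. Marengon, \emph{Concordance maps in knot Floer homology}, Geom. Topol. 20 (2016).

\bibitem[JTZ]{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. 273 (2021).

\bibitem[Kan]{Kan} S. Kang, \emph{$\Z_2$-equivariant Heegaard Floer cohomology of knots in $S^3$ as a strong Heegaard invariant}, arXiv:1810.01919.

\bibitem[Lar]{Lar} T. Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, arXiv:1910.12119.

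\bibitem[OS1]{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem[OS2]{OS4ball} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003).

\bibitem[OS3]{OSknots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem[OS4]{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem[Par]{Par} A. Parikh, \emph{Localization and the Floer homology of strongly invertible knots}, arXiv:2408.13892.

\bibitem[Per]{Per} T. Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proceedings of G\"okova Geometry-Topology Conference 2007.

\bibitem[Sak]{Sak} M. Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986.

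\bibitem[San]{San} T. Sano, \emph{Involutive Khovanov homology and equivariant knots}, arXiv:2404.08568.

\bibitem[SS]{SS} P. Seidel and I. Smith, \emph{Localization for involutions in Floer cohomology}, Geom. Funct. Anal. 20 (2010).

\bibitem[Xia]{Xia} Y. Xiao, \emph{Real link Floer homology}, arXiv:2604.21240.

\bibitem[Ze1]{Zem1} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019).

\bibitem[Ze2]{Zem2} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).

\end{thebibliography}
\end{document}
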